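\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wand}{\mathbin{-\mkern-3mu\ast}}
\newcommand{\ld}{\backslash}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Hp}{\mathbf{H}}
\newcommand{\cl}{\operatorname{cl}}

\title{Two connectives make the logic of bunched implications undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galatos, Jipsen, Knudstorp and Ramanayake recently proved that the logic of bunched implications (BI) is undecidable, already in its $\{\land,\lor,\neg,\wand\}$-fragment. We determine the status of every fragment given by a set of connectives: it is undecidable if and only if it contains $\wand$ together with $\to$ or $\neg$. All other fragments have the finite model property. In the undecidable cases one variable suffices, and full BI is undecidable with no variables at all.

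The undecidability results cover intervals of logics and use only finite countermodels. In particular, we strengthen the general theorem of those authors on disjointive distributive residuated lattices: its infinite powerset algebra can be replaced by finite ones, and its equations can be restricted to one variable.
\end{abstract}

\section{Introduction}

O'Hearn and Pym's logic of bunched implications \cite{OP} places an intuitionistic implication $\to$ next to a linear implication $\wand$, the magic wand. It underlies the assertion language of separation logic, and its purely implicational formulas are the types of the $\alpha\lambda$-calculus \cite{OH}.

The Boolean version of the logic, BBI, was shown to be undecidable in \cite{KNSS}, and again by means of counter machines in \cite{BK,LG}. It is undecidable even without the wand; see \cite{Kn}. On the other side, distributive residuated lattices, which have neither $\to$ nor $\neg$, have the finite model property \cite{Ko}.

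BI itself was settled by Galatos, Jipsen, Knudstorp and Ramanayake \cite{GJKR}. Their main theorem gives undecidability for any class of disjointive distributive residuated lattices containing the powerset algebra of $(\mathcal P_\omega(\N),\cup)$. Its proof encodes tilings with the connectives $\land,\lor,\neg,\wand$. A second proof, in their appendix, encodes counter machines with $\top,1,\land,\lor,\to,\ast,\wand$. Both use disjunction and many variables. They leave open the status of the implicational fragment, of the disjunction-free fragment and of the wand-free fragment.

Here we classify all fragments. There are exactly two minimal undecidable ones, $\{\to,\wand\}$ and $\{\neg,\wand\}$, and each is undecidable in one variable. In particular, wand-free BI is decidable, unlike wand-free BBI. We also strengthen the main theorem of \cite{GJKR} in its full generality, and show that validity in finite BI-algebras is undecidable. Finite powersets, which supply our countermodels, also underlie the recent undecidability proofs for Medvedev's logic \cite{AK,Pa}. Our arguments do not depend on those.

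Several ingredients are borrowed. Testing a counter for zero on a separate branch goes back to \cite{LMSS}, and our first encoding is close to those of \cite{BK,LG}. The reading of $\top\wand\varphi$ as a necessity operator appears in \cite{GL}, and the appendix of \cite{GJKR} uses it to make instructions reusable. The parity device of Section~\ref{s:dis} comes from \cite{Kn,GJKR}. Removing variables by substitution is a familiar strategy in modal logic \cite{Ha}. The finite algebras of Section~\ref{s:fmp} are built by the closure method of \cite{OT,Ko,GJ}; we give that argument in full and do not use the decidability claim for BI in \cite{GJ}, which \cite{GJKR} refutes.

Section~\ref{s:res} states three key lemmas and derives the results from them. Section~\ref{s:enc} encodes counter machines, Section~\ref{s:var} eliminates variables, and Section~\ref{s:fmp} treats the decidable fragments.

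\section{Preliminaries and Results}\label{s:res}

We begin with the algebras and the decision problems.

\begin{definition}[Algebras]
A \emph{GBI-algebra} is a Heyting algebra with a monoid structure $(\cdot,1)$ and divisions $\ld,/$ such that
\[
xy\le z \iff y\le x\ld z \iff x\le z/y .
\]
We put $\neg x:=x\to\bot$. A \emph{BI-algebra} is a commutative GBI-algebra. There we also write $x\ast y$ for $xy$, and $x\wand y$ for $x\ld y=y/x$. A \emph{BBI-algebra} is a BI-algebra whose lattice is Boolean.

Following \cite{GJKR}, a \emph{disjointive distributive residuated lattice} is a bounded distributive lattice with a semigroup operation, divisions as above, and a unary operation $\neg$ subject only to $x\land\neg x=\bot$.
\end{definition}

In all these algebras the product preserves finite joins in each argument. In particular, it is monotone and $\bot$ is absorbing.

\begin{definition}[Fragments and polarity]
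A \emph{sequent} $\Gamma\Rightarrow\psi$ consists of a formula $\psi$ and a bunch $\Gamma$, which is built from formulas by comma, semicolon and their units. Reading these as $\ast,\land,1,\top$ turns $\Gamma$ into a formula $\widehat\Gamma$. For
\[
\Sigma\subseteq\{\top,\bot,1,\neg,\land,\lor,\to,\ast,\wand\},
\]
the \emph{$\Sigma$-fragment} of BI is the provability problem for sequents whose formulas use only connectives from $\Sigma$. It has the \emph{finite model property} if $\widehat\Gamma\le\psi$ fails in a finite BI-algebra whenever such a sequent is unprovable.

In an inequality $\varphi\le\psi$, the formula $\psi$ occurs \emph{positively} and $\varphi$ occurs \emph{negatively}. Polarity is inherited by subformulas, except that it is reversed under $\neg$ and in the left arguments of $\to$ and $\wand$.
\end{definition}

A sequent is provable in BI iff $\widehat\Gamma\le\psi$ is valid in all BI-algebras \cite{POY}, so we work with inequalities throughout.

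\begin{remark}[Powerset algebras]\label{r:pow}
The subsets of a partial commutative monoid $S$ form a BBI-algebra $S^+$. Here $X\ast Y$ is the set of defined products $xy$ with $x\in X$ and $y\in Y$, and $X\wand Y$ is the set of those $z$ for which every defined $xz$ with $x\in X$ lies in $Y$. We use three families.
\begin{itemize}
\item $\U_n$ arises from the subsets of an $n$-element set under union, and $\U_\omega$ from the finite subsets of $\N$ under union. The latter is the algebra $\mathcal P_\omega(\N)^+$ of \cite{GJKR}.
\item The \emph{heap algebras} $\Hp_n$ and $\Hp_\omega$ arise in the same way from disjoint union.
\item A \emph{box} is a set $B=\{x\in\N^d\mid x\le\mathbf m\}$, where $x+y$ is defined when it lies in $B$. We call $B^+$ a \emph{box algebra}.
\end{itemize}
Consider a surjection $\pi:S\to S'$ such that
\begin{enumerate}[(i)]
\item if $xy$ is defined, then $\pi(x)\pi(y)$ is defined and equals $\pi(xy)$;
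\item if $\pi(x)y'$ is defined, then $xy$ is defined for some $y\in\pi^{-1}(y')$.
\end{enumerate}
Then $\pi^{-1}:S'^+\to S^+$ is injective and preserves $\wand$ and the Boolean operations. It also preserves $\ast$ provided that
\begin{enumerate}[(i),start=3]
\item if $\pi(z)=x'y'$, then $z=xy$ for some $x\in\pi^{-1}(x')$ and $y\in\pi^{-1}(y')$.
\end{enumerate}
All three conditions hold for a projection $S'\times T\to S'$. They also hold for the counting map $x\mapsto(|x\cap D_1|,\dots,|x\cap D_d|)$ from the subsets of a finite set $D_1\sqcup\dots\sqcup D_d$, under disjoint union, onto a box. So a $1$-free inequality that fails in a box algebra fails in some $\Hp_n$. If it fails in $\Hp_n$ or $\U_n$, then it fails in $\Hp_\omega$ or $\U_\omega$, respectively.
\end{remark}

Our reductions start from the following machines.

\begin{definition}[Counter machines]
A \emph{machine} $M$ has two counters and a finite set $Q$ of states, including distinct states $q_0,q_+,q_-$. Each state other than $q_+,q_-$ carries one instruction, where $i\in\{1,2\}$:
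\begin{itemize}
\item $\mathrm{inc}_i(q')$: increment counter $i$ and go to $q'$; or
\item $\mathrm{dec}_i(q',q'')$: if counter $i$ is positive, decrement it and go to $q'$, and otherwise go to $q''$.
\end{itemize}
No instruction leads to $q_0$. The \emph{run} of $M$ starts in the configuration $(q_0,0,0)$. The machine \emph{accepts} if the run reaches $q_+$ and \emph{rejects} if it reaches $q_-$.
\end{definition}

Two-counter machines effectively simulate arbitrary programs, and the programs with output $0$ are recursively inseparable from those with output $1$. This gives the following classical fact.

\begin{theorem}[\cite{Mi,Ro}]\label{t:minsky}
No decidable set of machines contains all accepting machines and no rejecting machine.
\end{theorem}

Our results rest on three lemmas, proved in Sections~\ref{s:enc}, \ref{s:var} and~\ref{s:fmp}, respectively. The index $n$ in $\U_n$ and $\Hp_n$ is always finite.

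\begin{lemma}\label{l:enc}
For each row of the table, one can compute from $M$ an inequality with the stated properties.
\begin{center}\upshape\small
\begin{tabular}{llll}
 & language & if $M$ accepts, it is valid in all & if $M$ rejects, it fails in\\ \hline
(a) & $\to,\ld,/$ & GBI-algebras & a box algebra\\
(b) & $\neg,\wand$ & BI-algebras & a box algebra\\
(c) & $\land,\lor,\neg,\ld,/$ & disjointive distributive residuated lattices & some $\U_n$
\end{tabular}
\end{center}
\end{lemma}

\begin{lemma}\label{l:var}
Let $E$ be a $1$-free inequality. In each of the following cases one can compute formulas of the given kind whose substitution for the variables of $E$ yields an inequality $E'$ with the given property.
\begin{enumerate}[(a)]
\item One-variable $\{\neg,\wand\}$-formulas, or one-variable $\{\to,\wand\}$-formulas: if $E$ fails in some box algebra, then $E'$ fails in some box algebra.
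\item One-variable $\{\top,\land,\neg,\ast,\wand\}$-formulas: if $E$ fails in some $\U_n$, then $E'$ fails in some $\U_{n'}$.
\item Variable-free formulas, for $E$ in the language $\{\to,\wand\}$: if $E$ fails in some box algebra, then $E'$ fails in a finite BBI-algebra.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:fmp}
Suppose that $\varphi\le\psi$ has no positive occurrence of $\wand$, or that it has no negative occurrence of $\to$ or $\neg$. If it fails in a BI-algebra, then it fails in a finite one.
\end{lemma}

Say that a class $\mathcal K$ \emph{covers} an algebra if every $1$-free inequality valid in $\mathcal K$ is valid in that algebra. A class covers its own members, for example. The first two lemmas yield three intervals of undecidable theories.

\begin{theorem}\label{t:int}
Validity in a class $\mathcal K$ is undecidable in each of the following cases.
\begin{enumerate}[(a)]
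\item $\mathcal K$ is a class of GBI-algebras covering every $\Hp_n$, and the inputs are one-variable $\{\to,\ld,/\}$-inequalities.
\item $\mathcal K$ is a class of BI-algebras covering every $\Hp_n$, and the inputs are one-variable $\{\neg,\wand\}$-inequalities.
\item $\mathcal K$ is a class of disjointive distributive residuated lattices covering every $\U_n$, and the inputs are one-variable inequalities. The same holds for $\{\land,\lor,\neg,\ld,/\}$-inequalities in any number of variables.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $M$, take the inequality from the corresponding row of Lemma~\ref{l:enc}. For the one-variable claims, apply Lemma~\ref{l:var}(a) or (b), writing $\wand$ as $\ld$ in the non-commutative language. If $M$ accepts, the result is valid in $\mathcal K$, since validity is preserved by substitution. If $M$ rejects, then by Remark~\ref{r:pow} it fails in an algebra covered by $\mathcal K$, so it is not valid in $\mathcal K$. A decision procedure would therefore contradict Theorem~\ref{t:minsky}.
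\end{proof}

A class containing $\U_\omega$ covers every $\U_n$, so (c) contains the main theorem of \cite{GJKR}. The new interval is strictly larger. Writing $Lx:=\top\wand x$, the inequality $L\neg L\neg p\le\neg L\neg Lp$ holds in every $\U_n$, where both sides say that the full set belongs to $p$. It fails in $\U_\omega$ when $p$ consists of the sets of even size.

We now obtain the classification.

\begin{theorem}[Main theorem]\label{t:main}
Let $\Sigma$ be a set of connectives.
\begin{enumerate}[(a)]
\item If $\Sigma$ contains $\wand$ and at least one of $\to,\neg$, then the $\Sigma$-fragment of BI is undecidable and lacks the finite model property. This holds already for sequents $\varphi\Rightarrow\psi$ in one variable.
\item Otherwise, the $\Sigma$-fragment is decidable and has the finite model property.
\end{enumerate}
\end{theorem}
\begin{proof}
The finite model property implies decidability, since one can search for a proof and for a finite countermodel in parallel. So (a) follows from Theorem~\ref{t:int}(a),(b), applied to the class of BI-algebras. For (b), passing from $\Gamma$ to $\widehat\Gamma$ introduces none of $\wand,\to,\neg$, so Lemma~\ref{l:fmp} applies.
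\end{proof}

The two minimal undecidable fragments have no variable-free formulas, so one variable is optimal for them. In the full language the last variable can be removed.

\begin{theorem}
BI and BBI are undecidable for variable-free sequents.
\end{theorem}
\begin{proof}
Argue as for Theorem~\ref{t:int}, using Lemma~\ref{l:enc}(a) and Lemma~\ref{l:var}(c).
\end{proof}

Theorem~\ref{t:int} also applies to finite algebras and to concrete memory models. For the latter, undecidability in the full language is due to \cite{BK}.

\begin{theorem}
Consider one-variable inequalities in $\{\to,\wand\}$, or in $\{\neg,\wand\}$. Their validity in all finite BI-algebras is not recursively enumerable. Their validity in the heap model of finite partial functions $\N\rightharpoonup\N$ is undecidable.
\end{theorem}
\begin{proof}
Finite validity is undecidable by Theorem~\ref{t:int}, and its complement is recursively enumerable. The heap model covers $\Hp_\omega$, hence every $\Hp_n$, because the map sending a function to its domain satisfies (i)--(iii) of Remark~\ref{r:pow}.
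\end{proof}

Our classification concerns BI. We do not settle the one-division fragments of GBI or its $\{\neg,\ld,/\}$-fragment. Nor do we know whether $\Hp_n$ can be replaced by $\U_n$ in Theorem~\ref{t:int}(a),(b).

\section{Counter machine proofs}\label{s:enc}

This section proves Lemma~\ref{l:enc}. Fix a machine $M$. Its states will also serve as variables, and variables $r_1,r_2$ will represent one unit of each counter. When a valuation is fixed, we identify formulas with their values.

\subsection{Implication}\label{s:imp}

Put $[1]\varphi:=r_1\ld\varphi$ and $[2]\varphi:=\varphi/r_2$. Two further variables $z_1,z_2$ express that the respective counter is zero.

\begin{definition}[Machine axioms]
Let $\alpha_1,\dots,\alpha_l$ list the formulas
\begin{align}
&q_+, \tag{A1}\\
&[i]q'\to q &&\text{if $q$ carries $\mathrm{inc}_i(q')$},\tag{A2}\\
&q'\to[i]q &&\text{if $q$ carries $\mathrm{dec}_i(q',q'')$},\tag{A3}\\
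&z_i\to(q''\to q) &&\text{if $q$ carries $\mathrm{dec}_i(q',q'')$},\tag{A4}\\
&z_i\to[3-i]z_i &&\text{for $i=1,2$}.\tag{A5}
\end{align}
With $\top:=z_1\to z_1$ and $\Box\alpha:=(\top\ld\alpha)/\top$, and associating to the right, put
\[
\iota_M:=\Box\alpha_1\to\dots\to\Box\alpha_l\to z_1\to z_2\to q_0 .
\]
\end{definition}

\begin{proof}[Proof of Lemma~\ref{l:enc}(a)]
The inequality is $\top\le\iota_M$.

Suppose that $M$ accepts, and fix a valuation in a GBI-algebra. Let $a:=z_1\land z_2\land\bigwedge_j\Box\alpha_j$ and $a_{m,n}:=r_1^m\,a\,r_2^n$. Then $a_{m,n}\le\top a\top\le\alpha_j$ for all $j$. By residuation,
\[
a_{m,n}\le[1]\varphi\iff a_{m+1,n}\le\varphi,\qquad
a_{m,n}\le[2]\varphi\iff a_{m,n+1}\le\varphi .
\]
Induction with (A5) gives $a_{0,n}\le z_1$ and $a_{m,0}\le z_2$. Backward induction along the run then gives $a_{m,n}\le q$ for each of its configurations $(q,m,n)$: use (A1) for the last configuration, (A2) for an increment, (A3) for a decrement, and (A4) when the tested counter is zero. In particular $a\le q_0$, that is, $\top\le\iota_M$.

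Suppose that $M$ rejects. Let $N\ge1$ bound the counters in the run, and let $B=\{0,\dots,N\}^2$, with unit vectors $\mathbf e_1,\mathbf e_2$. Put
\begin{equation}\label{e:val}
r_i:=\{\mathbf e_i\},\qquad z_i:=\{x\in B\mid x_i=0\},\qquad q:=\{x\in B\mid (q,x)\text{ is not in the run}\}.
\end{equation}
Every $\alpha_j$ has value $B$. This is immediate for (A1) and (A5). For (A2), if $x\notin q$, then $(q',x+\mathbf e_i)$ is in the run, so $x\notin[i]q'$. For (A3), if $x\notin[i]q$, then $(q,x+\mathbf e_i)$ is in the run, so $x\notin q'$. For (A4), if $x\in z_i$ and $x\notin q$, then $x\notin q''$. As $0\in z_1\cap z_2$ and $0\notin q_0$, we get $0\notin\iota_M$.
\end{proof}

\subsection{Negation}

With only $\neg$ and $\wand$, we can neither conjoin axioms nor branch as in (A4). Two observations replace these devices. First, if $x\le\neg(\chi\wand b)$ and $x\chi=\bot$, then $x=\bot$. Thus a copy of $\chi$ may be added while deriving a contradiction. Second, a counter in a box is zero exactly when the current resource is compatible with a resource that fills that counter completely.

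We write $\varphi_1\cdots\varphi_k\wand\psi$ for $\varphi_1\wand(\cdots\wand(\varphi_k\wand\psi))$. Products occur only in this position in the next definition, so its formulas lie in $\{\neg,\wand\}$.

\begin{definition}[Negation formulas]
Take further variables $b,p_0,p_1,p_2$. For $i=1,2$, put
\[
t:=b\wand b,\qquad e:=\neg(q_0\wand\neg p_0),\qquad c_i:=p_0\wand p_i,\qquad \zeta_i:=\neg(c_i\wand b).
\]
The \emph{rules} of $M$ are the following formulas $g$, each with an \emph{index} $j$:
\begin{align*}
&t\,q_+\wand\neg p_0, && j=0;\\
&(q'r_i\wand\neg p_0)\wand(q\wand\neg p_0), && j=0, &&\text{if $q$ carries $\mathrm{inc}_i(q')$};\\
&(q'\wand\neg p_0)\wand(q\,r_i\wand\neg p_0), && j=0, &&\text{if $q$ carries $\mathrm{dec}_i(q',q'')$};\\
&(q''\wand\neg p_0)\wand(q\,c_i\wand\neg p_i), && j=i, &&\text{if $q$ carries $\mathrm{dec}_i(q',q'')$}.
\end{align*}
For a rule $g$ of index $j$, let $f_g:=p_j\wand\neg(g\wand\neg p_j)$, and let $F$ be the set of all $f_g$. Let $G$ consist of $F$ and, for $i=1,2$, the formulas
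\[
e\wand\zeta_i\qquad\text{and}\qquad \chi\,\zeta_i\wand\zeta_i\quad(\chi\in F\cup Q\cup\{r_{3-i}\}).
\]
Finally, let $\Theta$ be the product of the formulas $\theta_\chi:=t\wand\neg(\chi\wand b)$ for $\chi\in G$, and put
\[
\nu_M:=\Theta\wand\neg e,\qquad
\sigma_M:=\big((\neg\nu_M)\,b\wand b\big)\wand b,\qquad
\eta_M:=b\wand\neg\sigma_M .
\]
\end{definition}

Each simulated step leaves behind a factor from $F$. The formulas in $G\setminus F$ consume these factors during a zero test.

\begin{proof}[Proof of Lemma~\ref{l:enc}(b)]
The inequality is $\eta_M\le\neg\neg\nu_M$.

\emph{Acceptance.} Suppose that $M$ accepts, and fix a valuation in a BI-algebra. Let $a:=b\wand\bot$. Since $a\top b=\bot$, we have $a\top\le t$. Call $x$ \emph{active} if $x\le a\Theta\top$. The active elements form a downset closed under multiplication by arbitrary elements. An active $x$ satisfies $x\le t$ and, for every $\chi\in G$,
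\[
x\le\theta_\chi\,a\top\le\theta_\chi\,t\le\neg(\chi\wand b).
\]
If $x\chi=\bot$, then also $x\le\chi\wand b$, so $x=\bot$. Iterating this, we obtain for active $x$ and any product $K$ of members of $G$ that
\begin{equation}\label{e:cancel}
xK=\bot\ \Longrightarrow\ x=\bot .
\end{equation}
Next, for active $x$ and a rule $g$ of index $j$,
\begin{equation}\label{e:step}
xf_g\,g\le\neg p_j\ \Longrightarrow\ x\le\neg p_j .
\end{equation}
Indeed, $(x\land p_j)f_g$ is below $g\wand\neg p_j$ by the hypothesis, and below $\neg(g\wand\neg p_j)$ by the definition of $f_g$. So it is $\bot$, and \eqref{e:cancel} gives $x\land p_j=\bot$.

If $g$ has the form $(v\wand\neg p_0)\wand(u\wand\neg p_j)$, then for active $y$,
\begin{equation}\label{e:rule}
yf_g\,v\le\neg p_0\ \Longrightarrow\ yu\le\neg p_j .
\end{equation}
Here the hypothesis gives $yf_g\le v\wand\neg p_0$, hence $yuf_g\,g\le\neg p_j$, and \eqref{e:step} applies.

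The element $x_0:=(a\Theta)\land e$ is active. We claim that
\begin{equation}\label{e:claim}
x_0\,J\,r_1^m r_2^n\,q\le\neg p_0
\end{equation}
for every configuration $(q,m,n)$ of the run and every product $J$ of members of $F$, possibly empty. We use backward induction along the run, writing $y:=x_0Jr_1^mr_2^n$.

If $q=q_+$, let $g$ be the first rule. Since $yf_g\le t$, we have $yq_+f_g\,g\le\neg p_0$, and \eqref{e:step} applies. For an increment, apply \eqref{e:rule} to $y$; its premise is the induction hypothesis for $Jf_g$. For a decrement of counter $i$, do the same after removing one factor $r_i$ from $y$.

It remains to treat $\mathrm{dec}_i(q',q'')$ when counter $i$ is zero. Let $x:=yq$. The induction hypothesis and \eqref{e:rule} give $xc_i\le\neg p_i$. As $p_0c_i\le p_i$, it follows that $(x\land p_0)c_i=\bot$. Because counter $i$ is zero, $x\le e\chi_1\cdots\chi_k$ with all $\chi_h\in F\cup Q\cup\{r_{3-i}\}$. Hence the product
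\[
K:=(e\wand\zeta_i)\prod_{h=1}^k(\chi_h\zeta_i\wand\zeta_i)
\]
satisfies $xK\le\zeta_i=\neg(c_i\wand b)$. On the other hand, $(x\land p_0)Kc_i=\bot$ gives $(x\land p_0)K\le c_i\wand b$. So $(x\land p_0)K=\bot$, and \eqref{e:cancel} yields $x\le\neg p_0$. This proves \eqref{e:claim}.

For the initial configuration, \eqref{e:claim} gives $x_0\le q_0\wand\neg p_0$. Since also $x_0\le e$, we get $x_0=\bot$. Thus $a\Theta\le\neg e$, that is,
\begin{equation}\label{e:nu}
b\wand\bot\le\nu_M .
\end{equation}
Finally, $(\neg\nu_M)b\le\sigma_M$ and $\eta_Mb\le\neg\sigma_M$. Therefore $\eta_M\land\neg\nu_M\le b\wand\bot\le\nu_M$. It follows that $\eta_M\land\neg\nu_M=\bot$, as required.

\emph{Rejection.} Suppose that $M$ rejects, and let $N\ge2$ bound the counters in the run. Let $B$ be the box with coordinates $Q\cup\{r_1,r_2,h,h'\}$, each ranging over $\{0,\dots,N\}$. Unit vectors are written in boldface. Let $R$ be the set of vectors $\mathbf q+m\mathbf r_1+n\mathbf r_2$ with $(q,m,n)$ in the run. Put
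\begin{gather*}
b:=\varnothing,\qquad q:=\{\mathbf q\},\qquad r_i:=\{\mathbf r_i\},\\
p_0:=R\cup\{0,\mathbf h\},\qquad
p_i:=\big((p_0+N\mathbf r_i)\cap B\big)\cup\{0,\mathbf h'\}\quad(i=1,2).
\end{gather*}
The points $0,\mathbf h,\mathbf h'$ serve to pin down the values of $c_i$ and $f_g$. We have $t=B$. Also $e=\{x\mid x+\mathbf q_0\in p_0\}=\{0\}$, since $q_0$ is never revisited.

We show that $c_i=\{N\mathbf r_i\}$. Clearly $N\mathbf r_i\in c_i$. If $y\in c_i$, then $y\in p_i$ because $0\in p_0$. So $y+\mathbf h\in B$, and hence $y+\mathbf h\in p_i$. The only point of $p_i$ with non-zero $h$-coordinate is $\mathbf h+N\mathbf r_i$, so $y=N\mathbf r_i$. Consequently $\zeta_i$ is the set of points whose $r_i$-coordinate is zero.

Every rule $g$ contains $0$. For the first rule, this holds because the run avoids $q_+$. The others have the form $(v\wand\neg p_0)\wand(u\wand\neg p_j)$, where $u=\{\mathbf u\}$ and $v=\{\mathbf v\}$ are singletons. Here $0\in g$ means that
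\[
x+\mathbf u\in p_j\ \Longrightarrow\ x+\mathbf v\in p_0\qquad(x\in B).
\]
For $j=0$ this holds because $R$ is closed under the steps of $M$. For $j=i$, the condition $x+\mathbf q+N\mathbf r_i\in p_i$ forces $x+\mathbf q$ to be a point of $R$ with $r_i$-coordinate zero. So $x+\mathbf q''\in R$.

Next, $f_g=\{0\}$ for every rule $g$. Let $g$ have index $j$. The set
\[
\neg(g\wand\neg p_j)=\{x\in B\mid x+y\in p_j\text{ for some }y\in g\}
\]
contains $p_j$, since $0\in g$, and is contained in the downset ${\downarrow}p_j$. The first inclusion gives $0\in f_g$. Conversely, let $y\in f_g$, and let $\mathbf k$ be $\mathbf h$ if $j=0$ and $\mathbf h'$ otherwise. From $0\in p_j$ we get $y\in{\downarrow}p_j$, so $y+\mathbf k\in B$. From $\mathbf k\in p_j$ we then get $y+\mathbf k\in{\downarrow}p_j$. But $\mathbf k$ is maximal in $p_j$, so $y=0$.

These values give $e\subseteq\zeta_i$, and $\chi\zeta_i\subseteq\zeta_i$ for $\chi\in F\cup Q\cup\{r_{3-i}\}$. Hence every $\chi\in G$ contains $0$, so that $\chi\wand b=\varnothing$ and $\theta_\chi=B$. Thus $0\in\Theta\cap e$, and $0\notin\nu_M=\neg\neg\nu_M$. Since $\eta_M=B$, the inequality fails.
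\end{proof}

\begin{remark}[Theoremhood]
One may restrict the decision problem to sequents $\top\Rightarrow\varphi$ with $\varphi$ in the language $\Sigma$. The classification by decidability is then the same, except for the four sets with $\{\neg,\wand\}\subseteq\Sigma\subseteq\{\neg,\wand,\ast,1\}$. These have no theorems, because the singletons of $\mathbb Z_2^+$ are closed under their operations. In the other cases of Theorem~\ref{t:main}(a), either $\iota_M$ is available, or $\bot$ is available, possibly as $\neg\top$, $p\land\neg p$ or $\neg(p\lor\neg p)$. In the latter case use $\nu_M$ with $\bot$ substituted for $b$. By \eqref{e:nu} it is a theorem if $M$ accepts, and the valuation above refutes it if $M$ rejects.
\end{remark}

\subsection{Disjointive negation}\label{s:dis}

We use the relational semantics of \cite{GJKR}. A \emph{frame} is a set $S$ with an associative operation $\circ:S^2\to\mathcal P(S)$, extended to subsets by unions, and an operation on $\mathcal P(S)$ sending each set to a set disjoint from it. The latter interprets $\neg$. The connectives $\land,\lor$ are intersection and union, and
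\[
X\ld Y=\{s\mid X\circ s\subseteq Y\},\qquad Y/X=\{s\mid s\circ X\subseteq Y\}.
\]

\begin{lemma}[{\cite[Lemma 3.4]{GJKR}}]\label{l:frame}
Let $\varphi$ be a $\{\land,\lor,\neg,\ld,/\}$-formula. If $\top\le\varphi$ fails in a disjointive distributive residuated lattice, then $\varphi$ is false at some point of some frame under some valuation.
\end{lemma}

In $\U_n$, multiplying by a singleton need not enlarge a set. Parity variables $o_i^0,o_i^1$, for $i=1,2$, will detect whether it does.

\begin{definition}[Disjointive formulas]
Let now $\bot:=z_1\land\neg z_1$ and $\top:=\bot\ld\bot$, also inside $\Box$. Put
\[
[i]^\bullet\varphi:=\bigvee_{k=0,1}\big(o_i^k\land[i](o_i^k\lor\varphi)\big).
\]
Obtain $\alpha_j^\bullet$ from $\alpha_j$ by replacing $[i]$ with $[i]^\bullet$, and each $\varphi\to\psi$ with $\neg\varphi\lor\psi$. Let $\beta$ be the conjunction of all $\alpha_j^\bullet$ and of
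\begin{equation}\label{e:par}
o_i^0\lor o_i^1,\qquad\neg(o_i^0\land o_i^1),\qquad\neg o_i^k\lor[3-i]o_i^k\qquad(i=1,2;\ k=0,1).
\end{equation}
Finally, put
\[
\delta_M:=\big(z_1\land z_2\land\neg q_0\land\beta\land(\top\ld\beta)\land(\beta/\top)\land\Box\beta\big)\ld\bot .
\]
\end{definition}

\begin{proof}[Proof of Lemma~\ref{l:enc}(c)]
The inequality is $\top\le\delta_M$.

Suppose that $M$ accepts but the inequality fails. By Lemma~\ref{l:frame}, some point $s$ of a frame satisfies the antecedent of $\delta_M$. Then $\beta$ holds throughout
\[
S':=\{s\}\cup(S\circ s)\cup(s\circ S)\cup(S\circ s\circ S).
\]
A \emph{$1$-step} leads from $w$ to a point of $r_1\circ w$, and a \emph{$2$-step} leads from $w$ to a point of $w\circ r_2$. By associativity, $S'$ is closed under steps. By \eqref{e:par}, each $w\in S'$ satisfies $o_i^k$ for exactly one $k=:\pi_i(w)$, and $(3-i)$-steps preserve $\pi_i$. Call an $i$-step \emph{proper} if it changes $\pi_i$. Then $[i]^\bullet\varphi$ holds at $w\in S'$ iff $\varphi$ holds after every proper $i$-step from $w$.

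Proper steps commute. Suppose that $w_1\in r_1\circ w$ and $w_2\in w_1\circ r_2$ are proper steps. Associativity gives $w'\in w\circ r_2$ with $w_2\in r_1\circ w'$. These two steps are proper as well, because
\[
\pi_2(w)=\pi_2(w_1)\ne\pi_2(w_2)=\pi_2(w'),\qquad
\pi_1(w')=\pi_1(w)\ne\pi_1(w_1)=\pi_1(w_2).
\]
The opposite interchange is symmetric. So the set $S_{m,n}$ of points reached from $s$ by $m$ proper $1$-steps and $n$ proper $2$-steps does not depend on the order of the steps. Consequently
\[
S_{m,n}\subseteq[1]^\bullet\varphi\iff S_{m+1,n}\subseteq\varphi,\qquad
S_{m,n}\subseteq[2]^\bullet\varphi\iff S_{m,n+1}\subseteq\varphi .
\]
Moreover, a point satisfying $\varphi$ and $\neg\varphi\lor\psi$ satisfies $\psi$. The two inductions of Section~\ref{s:imp} therefore apply with $S_{m,n}$ and $\alpha_j^\bullet$ in place of $a_{m,n}$ and $\alpha_j$. They show that $s$ satisfies $q_0$. This is impossible, since $s$ satisfies $\neg q_0$.

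Suppose that $M$ rejects, and take $N$ as in Section~\ref{s:imp}. Consider $\U_{2N}$ over a set $D_1\sqcup D_2$ with $|D_1|=|D_2|=N$, and let $\#x:=(|x\cap D_1|,|x\cap D_2|)$. Put
\[
r_i:=\{\{d\}\mid d\in D_i\},\qquad o_i^k:=\{x\mid |x\cap D_i|\equiv k \bmod 2\}.
\]
Give each $q$ and $z_i$ the preimage under $\#$ of its value in \eqref{e:val}. The formulas \eqref{e:par} hold everywhere, and a proper $i$-step adds a new element of $D_i$. So $\alpha_j^\bullet$ holds at $x$ iff $\alpha_j$ holds at $\#x$, and thus $\beta$ holds everywhere. The empty set then satisfies the antecedent of $\delta_M$. Since $\varnothing\cup\varnothing=\varnothing$, it does not satisfy $\delta_M$.
\end{proof}

\section{Elimination of variables}\label{s:var}

We prove Lemma~\ref{l:var}. Let $E$ have $k$ variables, and suppose that it fails in $S^+$ when they take the values $P_1,\dots,P_k$. By Remark~\ref{r:pow}, it fails in $(S\times T)^+$ at the values $P_i\times T$. For (a) and (b), it is therefore enough to define these sets from a single $p\subseteq S\times T$, by formulas that depend only on $k$.

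\begin{proof}[Proof of Lemma~\ref{l:var}(a)]
Let $S=B$ be a box. Put $\ell:=3k+9$ and $T:=\{0,\dots,4\ell\}$, and let $B':=B\times T$. The last coordinate of a point of $B'$ is its \emph{level}. Let
\[
p:=\big(\{0\}\times\{0,1,3,4,5,\ell\}\big)\cup\bigcup_{i=1}^k P_i\times\{3i+6\}.
\]
First, $\mathsf{emp}:=p\wand p$ has value $\{0\}$. It certainly contains $0$. If $y\in\mathsf{emp}$, then $y\in p$ because $0\in p$. So $y+(0,\ell)$ lies in $B'$, and hence in $p$. As $(0,\ell)$ is the only point of $p$ of level at least $\ell$, we get $y=0$.

It follows that $\mathsf{all}:=\neg\mathsf{emp}\wand\neg\mathsf{emp}$ has value $B'$, and that $\mathsf{max}:=\neg\mathsf{emp}\wand\mathsf{emp}$ contains just the greatest point of $B'$. Define
\[
Y\ominus X:=\neg(X\wand\neg Y)=\{y-x\mid y\in Y,\ x\in X,\ x\le y\}.
\]
Then $X\ast Y=\mathsf{max}\ominus((\mathsf{max}\ominus X)\ominus Y)$. So we may use products and powers as abbreviations.

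The formula $s:=\neg(\mathsf{all}\ast\neg p)$ defines the largest downset contained in $p$. This is $\{(0,0),(0,1)\}$, because $p$ omits $(0,2)$ and all $(x,0)$ with $x\ne0$. If $y\in s^2\wand p$, then $y\in p$, so $y+(0,1)$ and $y+(0,2)$ lie in $B'$ and hence in $p$. The only three consecutive levels meeting $p$ are $3,4,5$. Thus $u:=s^2\wand p$ has value $\{(0,3)\}$.

Now the level-$0$ part of $p\ominus u^{i+2}$ is $P_i\times\{0\}$. Multiplying by $u^{4\ell/3}=\{(0,4\ell)\}$ moves this part to the last level and discards the rest. Since $s^{4\ell}=\{0\}\times T$, we obtain
\[
\big((p\ominus u^{i+2})\ast u^{4\ell/3}\big)\ominus s^{4\ell}=P_i\times T .
\]
These are the required $\{\neg,\wand\}$-formulas. For $\{\to,\wand\}$, note that $(p\to p)\wand p$ is empty, because $p$ omits the greatest point of $B'$. So each $\neg X$ can be replaced by $X\to((p\to p)\wand p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:var}(b)]
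Let $S=(\mathcal P(D),\cup)$, and let $T=(\mathcal P(K),\cup)$ for a set $K$ of $k+2$ new elements. Identify $S\times T$ with $\mathcal P(D\sqcup K)$, and put
\[
p:=\{y\subseteq K\mid |y|\le1\}\cup\bigcup_{i=1}^k X_i,\qquad
X_i:=\{x\cup y\mid x\in P_i,\ y\subseteq K,\ |y|=i+2\}.
\]
The largest downset in $p$ is $s:=\neg(\top\ast\neg p)=\{y\subseteq K\mid|y|\le1\}$. Hence $s^j$ consists of the subsets of $K$ with at most $j$ elements, and $\kappa:=s^{k+2}$ has value $\mathcal P(K)$. For $j\ge2$, the formula $\lambda_j:=\top\ast(s^j\land\neg s^{j-1})$ defines the sets with at least $j$ elements in $K$. So $X_i=p\land\lambda_{i+2}\land\neg\lambda_{i+3}$. Finally,
\[
\neg\big(\kappa\wand\neg(\kappa\ast X_i)\big)=\{z\mid z\cup y\in\kappa\ast X_i\text{ for some }y\subseteq K\}=P_i\times T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:var}(c)]
Apply (a) to obtain a one-variable $\{\to,\wand\}$-inequality that fails at the set $p\subseteq B'$ constructed there. Let
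\[
C:=\{\varepsilon\}\sqcup B'\sqcup\hat p,\qquad \hat p:=\{\hat x\mid x\in p\},
\]
and define $\pi:C\to B'$ by $\pi(\varepsilon)=0$ and $\pi(x)=\pi(\hat x)=x$. Make $C$ a partial commutative monoid with unit $\varepsilon$: for $y,z\ne\varepsilon$, let $yz:=\pi(y)+\pi(z)$ whenever this lies in $B'$. The map $\pi$ satisfies (i) and (ii) of Remark~\ref{r:pow}. So the inequality fails in $C^+$ at $\pi^{-1}(p)$, and it remains to define this set without variables.

In $C^+$ we have $\neg1\ast\neg1=B'$, so $\rho:=\neg1\land\neg(\neg1\ast\neg1)$ has value $\hat p$. Hence $\rho^2$ is the subset $p^2$ of $B'$. In $B'^+$ we have $p^2\wand p^2=\{0\}$, by the argument for $\mathsf{emp}$ with $2\ell$ in place of $\ell$. Therefore $\kappa:=\rho^2\wand\rho^2$ has value $\pi^{-1}(0)$ in $C^+$, and $\kappa\ast\rho=p\cup\hat p$. We conclude that
\[
\neg\big(\kappa\wand\neg(\kappa\ast\rho)\big)=\{y\mid yz\in p\cup\hat p\text{ for some }z\in\pi^{-1}(0)\}=\pi^{-1}(p).\qedhere
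\]
\end{proof}

\section{Proof of Lemma~\ref{l:fmp}}\label{s:fmp}

We treat every sufficiently large sequent as if it were provable. For a suitable notion of size, the resulting relation obeys the logical rules we need and determines a finite algebra.

\begin{proof}
Suppose that $\varphi\le\psi$ is not valid in BI, and replace each $\neg\alpha$ by $\alpha\to\bot$. Fix one of two cases: in \emph{case A} there is no positive $\wand$, and in \emph{case B} there is no negative $\to$. Let $\Phi$ be the set of subformulas of $\varphi$ and $\psi$. Let $|\alpha|$ be the number of nodes in the parse tree of $\alpha$, and put $n:=|\varphi|+|\psi|$.

Let $W$ be the free algebra over $\Phi$ with a commutative monoid structure $(\circ,\varepsilon)$ and an associative, commutative, idempotent operation $\sqcap$. Reading $\circ,\varepsilon,\sqcap$ as $\ast,1,\land$ assigns to each $x\in W$ a formula $\widehat x$, up to equivalence in BI. Define the \emph{weight} $w:W\to\N$ by
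\[
w(\alpha)=|\alpha|,\quad w(\varepsilon)=0,\quad w(x\circ y)=w(x)+w(y),\quad w(x\sqcap y)=\max(w(x),w(y)).
\]
Each $W_m:=\{x\mid w(x)\le m\}$ is finite. Indeed, $W_0=\{\varepsilon\}$. For $m\ge1$, every element of $W_m$ is a $\sqcap$-combination of members of $\Phi\cup(W_{m-1}\circ W_{m-1})$, since a factor of weight $0$ can be dropped from a product. A finitely generated semilattice is finite, so the claim follows by induction.

For $x\in W$ and $\alpha\in\Phi$, put
\[
\mu(x,\alpha):=\begin{cases}\max(w(x),|\alpha|)&\text{in case A},\\ w(x)+|\alpha|&\text{in case B}.\end{cases}
\]
Write $x\vdash\alpha$ if $\widehat x\le\alpha$ is valid in BI or $\mu(x,\alpha)>n$.

\emph{The algebra.} A \emph{context} is a finite composite $u$, possibly empty, of maps $x\mapsto x\circ y$ and $x\mapsto x\sqcap y$. The number $w(u(x))$ is at least $w(x)$ and is a monotone function of $w(x)$. A \emph{basic set} is one of the form $\{x\mid u(x)\vdash\gamma\}$ with $\gamma\in\Phi$. A \emph{closed set} is an intersection of basic sets, and $\cl X$ denotes the least closed set containing $X$. Every closed set contains $W\setminus W_n$, so there are only finitely many.

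For closed $Z$ and arbitrary $Y\subseteq W$, the sets
\[
Y\wand Z:=\{x\mid x\circ Y\subseteq Z\},\qquad Y\to Z:=\{x\mid x\sqcap Y\subseteq Z\}
\]
are closed, since contexts compose. It follows that $\cl((\cl X)\circ Y)=\cl(X\circ Y)$. So $X\ast Y:=\cl(X\circ Y)$ makes the closed sets a commutative monoid with unit $\cl\{\varepsilon\}$, residuated by $\wand$.

If $x$ belongs to a closed set, then so does $x\sqcap y$: this replacement preserves validity and does not lower the weight. By idempotence, $X\sqcap Y=X\cap Y$ for closed $X,Y$. So $\to$ is the residual of intersection. The closed sets thus form a finite BI-algebra, with join $\cl(X\cup Y)$, top $W$ and bottom $\cl\varnothing$.

\emph{The rules.} A rule instance preserves $\vdash$ if it is sound in BI and no premise has larger $\mu$ than the conclusion. For formulas in $\Phi$, this gives the following right rules:
\begin{itemize}
\item $x\vdash\top$ and $\varepsilon\vdash1$;
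\item if $x\vdash\alpha$ and $x\vdash\beta$, then $x\vdash\alpha\land\beta$; if either holds, then $x\vdash\alpha\lor\beta$;
\item if $x\vdash\alpha$ and $y\vdash\beta$, then $x\circ y\vdash\alpha\ast\beta$;
\item if $x\sqcap\alpha\vdash\beta$, then $x\vdash\alpha\to\beta$;
\item in case B: if $x\circ\alpha\vdash\beta$, then $x\vdash\alpha\wand\beta$.
\end{itemize}
The last rule uses $w(x)+|\alpha|+|\beta|\le w(x)+|\alpha\wand\beta|$. Likewise every basic set $Z$, and hence every closed set $Z$, obeys the following left rules:
\begin{itemize}
\item $\bot\in Z$; if $\varepsilon\in Z$, then $1\in Z$;
\item if $\alpha\in Z$ or $\beta\in Z$, then $\alpha\land\beta\in Z$; if both hold, then $\alpha\lor\beta\in Z$;
\item if $\alpha\circ\beta\in Z$, then $\alpha\ast\beta\in Z$;
\item if $x\vdash\alpha$ and $\beta\in Z$, then $x\circ(\alpha\wand\beta)\in Z$;
\item in case A: if $x\vdash\alpha$ and $\beta\in Z$, then $x\sqcap(\alpha\to\beta)\in Z$.
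\end{itemize}
These are sound because contexts, read in BI, preserve finite joins. In each of them, the element concluded to lie in $Z$ weighs at least as much as those assumed to lie in $Z$. For the premises $x\vdash\alpha$, note that $\mu(x,\alpha)\le w(x\circ(\alpha\wand\beta))$ in both cases, and $\mu(x,\alpha)\le w(x\sqcap(\alpha\to\beta))$ in case A.

\emph{The refutation.} Evaluate each variable $p\in\Phi$ by $h(p):=\{x\mid x\vdash p\}$. We show by simultaneous induction on $\gamma\in\Phi$ that
\begin{enumerate}
\item[$(-)$] if $\gamma$ occurs negatively, then $\gamma\in h(\gamma)$;
\item[$(+)$] if $\gamma$ occurs positively, then $h(\gamma)\subseteq\{x\mid x\vdash\gamma\}$.
\end{enumerate}
Both are clear for variables. For the constants and for $\land,\lor,\ast$, claim $(-)$ follows from the induction hypothesis and the left rules. Claim $(+)$ follows from the induction hypothesis and the right rules, because $\{x\mid x\vdash\gamma\}$ is closed.

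Let $\gamma=\alpha\wand\beta$. If it occurs negatively and $x\in h(\alpha)$, then $x\vdash\alpha$ and $\beta\in h(\beta)$ by induction. The left rule gives $x\circ\gamma\in h(\beta)$, so $\gamma\in h(\gamma)$. If it occurs positively, then we are in case B. For $x\in h(\gamma)$, the hypothesis $\alpha\in h(\alpha)$ gives $x\circ\alpha\in h(\beta)$. Hence $x\circ\alpha\vdash\beta$, and so $x\vdash\gamma$. For $\gamma=\alpha\to\beta$, argue in the same way with $\sqcap$ for $\circ$. Here the left rule is available when needed, since a negative occurrence puts us in case A.

If $h(\varphi)\subseteq h(\psi)$, then $(-)$ and $(+)$ give $\varphi\vdash\psi$. As $\mu(\varphi,\psi)\le n$, this would make $\varphi\le\psi$ valid in BI. So the inequality fails in our finite algebra.
\end{proof}

\end{document}
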